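\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\Mk}{{\mathcal M}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Interior points of the ``Mandelbrot set'']{On interior points of the
``Mandelbrot set'' for general iterated function systems in the plane}
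\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mk$ be the set of $\lam$ for which the attractor of
$\{\lam z-1,\lam z+1\}$ is connected. Bandt's conjecture that every non-real
point of $\Mk$ is a limit of interior points was proved near the imaginary
axis by Solomyak and Xu, and in full by Calegari, Koch and Walker. We first
extend it to every holomorphic family of pairs of conformal contractions,
linear or not. Next we allow any number of maps and drop conformality: every
smooth planar system whose attractor is a non-trivial continuum is a limit
of systems whose attractors stay connected under all small perturbations.
The same holds within the complex polynomial systems of a fixed,
sufficiently large degree. Finally, we show that the connectedness locus of
all pairs, and that of all triples, of complex similarities is the closure
of its interior, with no exceptional real parameters.
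\end{abstract}

\maketitle

\section{Introduction}

Let $F=(f_1,\dots,f_m)$ be an iterated function system (IFS) of
contractions in the plane, and let $A_F$ be its attractor, so that
$$
A_F=f_1(A_F)\cup\dots\cup f_m(A_F).
$$
When $F$ runs through a family, the parameters for which $A_F$ is connected
form a closed set, the {\em connectedness locus} or ``Mandelbrot set'' of
the family. The best known example, due to Barnsley and Harrington
\cite{BH}, is the locus $\Mk$ of the family $\{\lam z-1,\lam z+1\}$, where
$\lam$ is in the open unit disc $\D$. Bandt \cite{bandt} conjectured that
\begin{equation}\label{eq-bandt}
\Mk\setminus\R\subset\clos(\Int\Mk).
\end{equation}
The main theorem of Solomyak and Xu \cite{SX} gives this inclusion in a
region adjacent to the imaginary axis, and Calegari, Koch and Walker
\cite{CKW} proved all of it.

Both proofs, and the later ones for related connectedness loci, rely on the
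maps having a common linear part, which makes the pieces of the attractor
translates of each other. Our purpose is to show that the density of
interior points is a general property of planar systems. The first result
extends (\ref{eq-bandt}) to an arbitrary holomorphic family of pairs of
conformal maps.

With three or more maps several contacts have to be kept at once, and the
statement for arbitrary families is false. We prove that it is true, for any
number of maps, in the space of all smooth systems, in the space of all
conformal systems, and in the space of complex polynomial systems of a fixed
large degree.

Lastly, we return to similarities, now with independent ratios. We settle
the cases of two and three maps. For four or more similarities our results
are partial.

\section{Statement of results}

\subsection{Background.}
The proof of (\ref{eq-bandt}) in \cite{CKW} introduced {\em traps}:
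configurations in which two small pieces of the attractor are forced to
cross. Analogs of (\ref{eq-bandt}) are known for fractal $n$-gons (Bandt and
Hung \cite{BaHu}, Himeki and Ishii \cite{HI}) and for equally spaced
collinear digits. The latter case was treated for many digits by Espigul\'e,
Juher and Salda\~na \cite{EJS}, and was recently completed by Kewarth
\cite{kew} and by Espigul\'e \cite{esp}. Kewarth also proved that all
non-real polynomial roots in these loci are interior points. Rosler
\cite{ros} adapted traps to pairs of affine maps with a common linear part.
The closest work with unequal ratios is by Calegari \cite{wiggle}. He takes
one complex line of pairs of similarities, all having connected attractors,
and proves that the parameters with self-intersections have dense interior.

\medskip

\noindent{\bf Notation.}
We write $B_r(z)$ for the open disc of radius $r$ about $z$, and
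$B_r=B_r(0)$. Fix $m\ge2$ and $r\in(0,1)$. Let $\Fk$ be the compact space of
all $m$-tuples of $r$-Lipschitz maps $\Db\to\Db$, with the uniform metric.
For $1\le k\le\infty$ let $\Sk^k\subset\Fk$ consist of the $m$-tuples of
$C^k$ maps which have no common fixed point and satisfy
$$
|f_i|<r,\qquad \|Df_i\|<r,\qquad \det Df_i\ne0\qquad\mbox{on }\Db.
$$
This set is open in the $C^k$ topology. (A common fixed point would make the
attractor a single point.) A system in $\Sk^1$ is {\em conformal} if its
maps are holomorphic in $\D$. The disc is only a normalization: an IFS of
invertible affine contractions with no common fixed point fits this setting,
along with its neighbors, after a dilation and a choice of $r$.

\begin{defi}
A system is {\em robustly connected} if all systems in some neighborhood of
it in $\Fk$ have connected attractors. A conformal system is {\em flat} if
its attractor lies on a one-dimensional real-analytic submanifold.
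\end{defi}

A robustly connected system is an interior point of the connectedness locus
of every continuous family containing it.

\subsection{Pairs of conformal maps.}
A {\em holomorphic family} is a holomorphic map $s\mapsto F_s$ from a
complex manifold $X$ to $C^1(\Db)^m$ whose values are conformal systems. Its
connectedness locus is denoted by $\Mk_X$.

\begin{theorem}\label{th-pairs}
For every holomorphic family of pairs of maps,
$$
\{s\in\Mk_X:\ F_s\mbox{ is not flat}\}\subset\clos(\Int\Mk_X).
$$
\end{theorem}

\noindent{\bf Remarks.} 1. Let $p_i$ be the fixed point of $f_i$. If $A_F$
is connected and some multiplier $f_i'(p_i)$ is non-real, then $F$ is not
flat. Indeed, take $z\in A_F\setminus\{p_i\}$ close to $p_i$. The direction
of $f_i^n(z)-p_i$ turns asymptotically by $\arg f_i'(p_i)$ at each step, so
$A_F$ has no tangent line at $p_i$. Thus (\ref{eq-bandt}) is the special
case of Theorem~\ref{th-pairs} for the family $\{\lam z\pm1\}$.

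2. Neither hypothesis can be dropped. Flat systems must be excluded because
$\Mk$ is real near $1/2$, see \cite{BH}. In Section 3 we give a family of
three similarities whose connectedness locus has a non-flat isolated point.

\subsection{Any number of maps.}
In the full space of systems there are no exceptions, and the maps need not
be conformal or preserve orientation.

\begin{theorem}\label{th-smooth}
Let $m\ge2$ and $1\le k\le\infty$. Every $F\in\Sk^k$ with connected
attractor is a $C^k$ limit of robustly connected systems, which can be
chosen to consist of polynomial maps of $\R^2$. In particular, the
connectedness locus of $\Sk^k$ is the closure of its interior.
\end{theorem}

This applies, for instance, to the IFS of any connected self-affine set in
the plane other than a point. The corresponding statement in $\R^3$ is
false, see the remark in Section 4.

For conformal systems the perturbation can be kept conformal, and a fixed
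finite number of parameters is enough. Let $\Pk_d$ be the set of conformal
systems made of complex polynomials of degree at most $d$.

\begin{theorem}\label{th-poly}
There is $d_0=d_0(m,r)$ such that for every $d\ge d_0$ the connectedness
locus of $\Pk_d$ is the closure of its interior. The same is true in the
space of all conformal systems with the $C^1$ topology.
\end{theorem}

\subsection{Similarities.}
Let $\Mk^{(m)}$ be the set of $\lam\in\D$ for which there exist digits
$t_1,\dots,t_m\in\C$, not all equal, such that $\{\lam z+t_i\}_{i=1}^m$ has
a connected attractor. Note that $\Mk^{(2)}=\Mk$.

\begin{theorem}\label{th-sim}
{\bf (i)} Let $m=2$ or $3$. In the space of all systems
$\{a_iz+t_i\}_{i=1}^m$ with $0<|a_i|<1$ and no common fixed point, the
connectedness locus is the closure of its interior.

{\bf (ii)} For every $m\ge2$ we have
$\Mk^{(m)}\setminus\R\subset\clos(\Int\Mk^{(m)})$.
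\end{theorem}

\noindent{\bf Remarks.} 1. By (i), the set of $(a,b)\in(\D\setminus\{0\})^2$
for which $\{az-1,bz+1\}$ has a connected attractor is the closure of its
interior. Its diagonal is $\Mk$. So the exception made for the real axis in
(\ref{eq-bandt}) disappears once the two ratios may differ.

2. We have not been able to decide whether (i) holds for $m\ge4$. The degree
$d_0$ in Theorem~\ref{th-poly} comes from a compactness argument and is not
explicit.

\section{Interior points in holomorphic families}

Here we prove Theorem~\ref{th-pairs}. The lemmas are stated for any $m$,
since they are used again later.

Let $\Sigma=\{1,\dots,m\}^{\mathbb N}$ be the space of {\em addresses}, with
the shift $\sigma$. For a word $u=u_1\dots u_n$ put
$F[u]=f_{u_1}\circ\dots\circ f_{u_n}$. The point
$\pi_F(\alpha)=\lim_nF[\alpha_1\dots\alpha_n](0)$ depends continuously on
$(F,\alpha)\in\Fk\times\Sigma$, and $\pi_F(\Sigma)=A_F$.

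A {\em scheme} $\om$ consists of a tree on the vertices $1,\dots,m$ and, for
each ordered pair $(i,j)$ of adjacent vertices, an address $\om_{ij}$
beginning with $i$. The schemes form a compact space $\Omega$, on which the
tree is locally constant. Put
$$
h^\om_{ij}(F)=\pi_F(\om_{ij})-\pi_F(\om_{ji}).
$$
Listing each edge $ij$ once, with $i<j$, we get a vector
$h^\om(F)\in\C^{m-1}$, whose maximum norm is written $|h^\om(F)|$. If $A_F$
is connected, then so is the intersection graph of the sets $f_i(A_F)$, and
hence $h^\om(F)=0$ for some $\om$. The converse, due to Hata \cite{hata}, is
contained in our first lemma. It is a version of the ``short hop lemma'' of
\cite{CKW} in which the paths depend continuously on all the data.

\begin{lemma}\label{lem-paths}
There are paths $\Gamma^{F,\om}_{\alpha\beta}:[0,1]\to\Db$ from
$\pi_F(\alpha)$ to $\pi_F(\beta)$ such that $\Gamma^{F,\om}_{\alpha\beta}(t)$
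is continuous on $\Fk\times\Omega\times\Sigma^2\times[0,1]$ and
\begin{equation}\label{eq-gap}
\dist\big(\Gamma^{F,\om}_{\alpha\beta}(t),A_F\big)\le\tfrac12|h^\om(F)|.
\end{equation}
\end{lemma}

\begin{proof}
The jointly continuous families of paths in $\Db$ with these endpoints form
a non-empty complete space in the uniform metric. Given such a family
$\Gamma$, we define a new one. Let $i_0,\dots,i_l$ be the path in the tree
from $\alpha_1$ to $\beta_1$, and put
$$
\alpha^0=\alpha,\qquad \beta^l=\beta,\qquad
\beta^{q}=\om_{i_qi_{q+1}},\quad \alpha^{q+1}=\om_{i_{q+1}i_q}\quad(0\le q<l).
$$
Run through the paths
$f_{i_q}\circ\Gamma^{F,\om}_{\sigma\alpha^q,\sigma\beta^q}$, $0\le q\le l$,
joining consecutive ones by the segment from $\pi_F(\beta^q)$ to
$\pi_F(\alpha^{q+1})$, and spend time $1/(2l+1)$ on each part. The sequence
$i_0,\dots,i_l$ is locally constant, so the new family is continuous. This
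operation contracts distances by $r$; let $\Gamma$ be its fixed point. For
given $F,\om$, the supremum $\Delta$ of the left side of (\ref{eq-gap})
satisfies $\Delta\le\max\{r\Delta,\frac12|h^\om(F)|\}$, and (\ref{eq-gap})
follows.
\end{proof}

As in dimension theory \cite{HW}, a point $\xi$ is a {\em stable value} of a
continuous map $G:[0,1]^2\to\C$ if every continuous map uniformly close
enough to $G$ takes the value $\xi$. The stable values form an open set.

\begin{lemma}\label{lem-cross}
Let $\gamma_1,\gamma_2:[0,1]\to\C$ be continuous, with
$\gamma_1(1)-\gamma_1(0)$ and $\gamma_2(1)-\gamma_2(0)$ linearly independent
over $\R$. Then $G(s,t)=\gamma_1(s)-\gamma_2(t)$ has a stable value.
\end{lemma}

We defer the proof to the end of the section. Some care is needed, because
the paths of Lemma~\ref{lem-paths} may fill an area.

We say that words $u_n$ converge to an address if the length of their common
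prefix with it tends to infinity.

\begin{defi}
Let $h^\om(F)=0$ and $F_n\to F$ in $\Fk$. An edge $ij$ of $\om$ is
{\em trapped along} $(F_n)$ if there are words $u_n\to\om_{ij}$,
$v_n\to\om_{ji}$ and numbers $\rho_n\in\C\setminus\{0\}$ such that
\begin{equation}\label{eq-trap}
\frac{F_n[u_n](z)-F_n[v_n](w)}{\rho_n}\to\Psi(z,w)\quad
\mbox{uniformly on }\Db\times\Db,
\end{equation}
and $0$ is a stable value of
$\Psi\big(\Gamma^{F,\om}_{\alpha\beta}(s),\Gamma^{F,\om}_{\alpha'\beta'}(t)\big)$
for some addresses $\alpha,\beta,\alpha',\beta'$.
\end{defi}

Suppose that $\phi,\psi:\Db\to\C$ are continuous and that $\phi(A_F)$ and
$\psi(A_F)$ have {\em independent chords}, meaning that a difference of two
points of the first set and a difference of two points of the second are
linearly independent over $\R$. By Lemma~\ref{lem-cross} there is $\xi\ne0$
such that
$$
\Psi(z,w)=\phi(z)-\psi(w)-\xi
$$
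satisfies the last condition of the definition. We call $\xi$ a
{\em trap vector} for $(\phi,\psi)$.

\begin{lemma}\label{lem-trap}
If all edges of $\om$ are trapped along $(F_n)$, then $F_n$ is robustly
connected for all large $n$.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the compact set of schemes $\om'$ on the same tree such
that, for each edge $ij$, the addresses $\om'_{ij},\om'_{ji}$ begin with the
words $u_n,v_n$ of that edge. These sets shrink to $\om$. Let $n$ be large,
let $F'$ lie in a small enough neighborhood of $F_n$, and let
$\om'\in\Omega_n$. By (\ref{eq-trap}) and the continuity in
Lemma~\ref{lem-paths}, for each edge the map
$$
(s,t)\mapsto\rho_n^{-1}\Big(F'[u_n]\big(\Gamma^{F',\om'}_{\alpha\beta}(s)\big)
-F'[v_n]\big(\Gamma^{F',\om'}_{\alpha'\beta'}(t)\big)\Big)
$$
is close, uniformly in $\om'$, to a fixed map having $0$ as a stable value.
So it vanishes somewhere, and (\ref{eq-gap}) gives
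$$
\dist\big(F'[u_n](A_{F'}),F'[v_n](A_{F'})\big)\le r\,|h^{\om'}(F')|.
$$
Choose $\om'\in\Omega_n$ whose addresses realize the distance on the left
for every edge. Then $|h^{\om'}(F')|\le r|h^{\om'}(F')|$. Hence
$h^{\om'}(F')=0$, and $A_{F'}$ is connected.
\end{proof}

\begin{lemma}\label{lem-zoom}
Let $F$ be conformal and not flat, let $h^\om(F)=0$, let $ij$ be an edge,
and let $0<\rho_n\to0$. After passing to a subsequence of $(\rho_n)$, there
is $\xi\ne0$ such that $ij$ is trapped along every sequence of conformal
systems $F_n$ satisfying
\begin{equation}\label{eq-zoom}
h^\om_{ij}(F_n)=-\rho_n\xi,\qquad \|F_n-F\|_{C^1}\log\rho_n\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_n$ be the shortest prefix of $\om_{ij}$ with $|F[u_n]'(0)|\le\rho_n$.
Its length $|u_n|$ is comparable to $|\log\rho_n|$. Each $f_l'$ is bounded
away from zero on $\Db$ and is Lipschitz on $\overline{B_r}$. By the chain
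rule and the contraction, the maps
$$
\phi_n=\rho_n^{-1}\big(F[u_n]-\pi_F(\om_{ij})\big)
$$
therefore satisfy $C^{-1}\le|\phi_n'|\le C$ on $\Db$. They vanish at
$\pi_F(\sigma^{|u_n|}\om_{ij})$. Along a subsequence they converge uniformly
to a map $\phi$, holomorphic in $\D$, whose derivative has no zeros. In the
same way $\om_{ji}$ gives words $v_n$ and a limit $\psi$. As $F$ is not
flat, neither $\phi(A_F)$ nor $\psi(A_F)$ lies on a line. So there is a trap
vector $\xi$ for $(\phi,\psi)$.

Now assume (\ref{eq-zoom}) and put $\eps_n=\|F_n-F\|_{C^1}$. We have
$|F_n[u]-F[u]|\le\eps_n/(1-r)$ for all words $u$. Thus $F_n[u_n]'/F[u_n]'$
is a product of $|u_n|$ factors $1+O(\eps_n)$, and tends to $1$ uniformly.
The map $\rho_n^{-1}(F_n[u_n]-\pi_{F_n}(\om_{ij}))$ vanishes within
$O(\eps_n)$ of a zero of $\phi_n$, so it also converges to $\phi$. The same
applies to $v_n$ and $\psi$. Subtracting, we get (\ref{eq-trap}) with
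$\Psi=\phi(z)-\psi(w)-\xi$.
\end{proof}

\begin{prop}\label{prop-codim}
Let $(F_s)_{s\in X}$ be a holomorphic family with $F_{s_0}$ not flat.
Suppose that for some $\om$ the analytic set $\{s:h^\om(F_s)=0\}$ contains
$s_0$ and has codimension $m-1$ there. Then $F_s$ is robustly connected for
some $s$ arbitrarily close to $s_0$.
\end{prop}

\begin{proof}
Restricting to a generic plane in a chart, we may assume that
$X\subset\C^{m-1}$ and that $s_0$ is an isolated zero of $h(s)=h^\om(F_s)$.
Then $h$ is open at $s_0$, and by the Nullstellensatz
$|s-s_0|^N\le C|h(s)|$ near $s_0$, for some $N$ and $C$. Apply
Lemma~\ref{lem-zoom} with $\rho_n=2^{-n}$ to each edge in turn. This gives a
subsequence and a vector $\xi\in\C^{m-1}$. The equation $h(s_n)=-\rho_n\xi$
has a solution with $|s_n-s_0|=O(\rho_n^{1/N})$. So all edges are trapped
along $(F_{s_n})$, and Lemma~\ref{lem-trap} applies.
\end{proof}

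\begin{proof}[Proof of Theorem~\ref{th-pairs}]
Let $s_0\in\Mk_X$ with $F_{s_0}$ not flat, and choose $\om$ with
$h^\om(F_{s_0})=0$. Since $m=2$, this is a single holomorphic equation. If
it holds identically near $s_0$, then $s_0\in\Int\Mk_X$. Otherwise its zero
set has codimension one, and we use Proposition~\ref{prop-codim}.
\end{proof}

\noindent{\bf Example.} Theorem~\ref{th-pairs} fails for three maps. Fix a
non-real $b$ close to $1/3$, and for small $s\in\C$ let
$$
f_1(z)=\tfrac13(z-2),\qquad f_2(z)=(\tfrac23-b)(z+1)-\tfrac13+s,\qquad
f_3(z)=1-b(z+1).
$$
For $s=0$ the attractor contains $-1$ and $1$, and $f_1(1)=f_2(-1)$,
$f_2(1)=f_3(1)$. So it is connected, and the system is not flat. Let $Q$ be
the kite given by $|\arg(z+1)|\le\pi/8$ and $|\arg(1-z)|\le\pi/4$. Checking
the vertices shows that $f_i(Q)\subset Q$ for each $i$ and that
$f_1(Q)\cap f_3(Q)=\emptyset$. With the closed cone
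$K=\{|\arg z|\le\pi/3\}$ we have
\begin{align*}
f_1(Q)&\subset-\tfrac13-K,& f_2(Q)&\subset-\tfrac13+s+K,\\
f_3(Q)&\subset1-2b+K,& f_2(Q)&\subset1-2b+s-K.
\end{align*}
Connectedness thus forces $s\in(-K)\cap K=\{0\}$.

\begin{proof}[Proof of Lemma~\ref{lem-cross}]
Suppose that $G$ has no stable value. We first show that for any
non-degenerate closed intervals $I,J\subset[0,1]$,
\begin{equation}\label{eq-nest}
\mbox{one of $\gamma_1(I)$, $\gamma_2(J)$ lies in a translate of the other.}
\end{equation}
Fix $\eps>0$, and let $\xi_1,\dots,\xi_N$ be the points of the lattice
$\eps(\Z+i\Z)$ within distance $\eps$ of the range of $G$. Choose a
continuous $G_l$ which omits $\xi_l$ and satisfies $|G_l-G|<\eps/10$. Let
$\chi_l:\C\to[0,1]$ be continuous, equal to $1$ on $B_{\eps/5}(\xi_l)$ and
to $0$ outside $B_{\eps/3}(\xi_l)$. Then
$$
G^*=G+\sum_l(\chi_l\circ G)(G_l-G)
$$
is within $\eps/10$ of $G$ and omits the whole lattice.

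Color the closed lattice squares like a chessboard. The preimages of the two
colors under $G^*$ are closed sets covering $I\times J$. If two closed sets
cover a rectangle, then one of them contains a continuum joining two
opposite sides; this is the continuous form of the Hex theorem \cite{gale}.
Squares of one color meet only at lattice points, so $G^*$ maps this
continuum into a single square, with center $c$, say. Hence either
$\gamma_1(I)$ lies within $\eps$ of $\gamma_2(J)+c$, or $\gamma_2(J)$ lies
within $\eps$ of $\gamma_1(I)-c$. Letting $\eps\to0$ gives (\ref{eq-nest}).

Let $H_\nu(I)$ be the convex hull of $\gamma_\nu(I)$, $\nu=1,2$. The
perimeter of a compact convex set is the integral of its support function.
It is therefore continuous, additive under Minkowski sums, and strictly
increasing under inclusion. Let $p_0>0$ be the smaller of the perimeters of
$H_1([0,1])$ and $H_2([0,1])$. Each $p\in(0,p_0]$ is the perimeter of some
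$H_1(I)$ and of some $H_2(J)$. By (\ref{eq-nest}), all hulls of perimeter
$p$, for both paths, are translates of one set $K_p$. Shrinking an interval
shows that $K_p$ lies in a translate of $K_{p'}$ when $p\le p'$.

Fix $p<p_0$. Call $v\in\C$ admissible if $p+2|v|\le p_0$ and $K_p+[0,v]$ is
a translate of $K_{p+2|v|}$. If $v,v'$ are admissible and $0<|v|\le|v'|$,
then $K_p+[0,v]$ lies in a translate of $K_p+[0,v']$. Comparing widths in
the direction perpendicular to $v'$, we see that $v$ is parallel to $v'$. So
all admissible vectors lie on one line $L_p$ through the origin.

Fix also $\nu$, and let $\Lambda$ be the compact set of intervals $I$ for
which $H_\nu(I)$ has perimeter $p$. These intervals cover $[0,1]$. The set
$\Lambda$ is connected, since taking the left endpoint maps it onto an
interval, with connected fibers. Write $H_\nu(I)=K_p+x(I)$; the function $x$
is continuous on $\Lambda$. If $I,I'\in\Lambda$ are close, they overlap, and
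$$
H_\nu(I\cup I')=K_p+[x(I),x(I')].
$$
So $x(I')-x(I)$ is admissible. Thus $x$ is locally constant modulo $L_p$,
and hence constant modulo $L_p$. It follows that $\gamma_\nu$ stays within
distance $\operatorname{diam}K_p\le p$ of the line $\gamma_\nu(0)+L_p$.
Letting $p\to0$, we find that the two paths lie on parallel lines, which is
a contradiction.
\end{proof}

\noindent{\bf Remarks.} 1. The idea that a forced crossing improves a gap
$\delta$ to $r\delta$, and the use of the open mapping theorem to place two
pieces in crossing position, come from \cite{CKW}. There a non-convex set is
made to cross a translate of itself. Lemmas \ref{lem-paths} and
\ref{lem-cross} are what allow pieces of unrelated shapes, convex or not.

2. It is known that the sum of two non-trivial planar continua not lying on
parallel lines has interior points, see \cite{BJJ,wu}. Lemma~\ref{lem-cross}
is a stable form of this fact for paths.

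\section{The case of arbitrarily many maps}

We now prove Theorems \ref{th-smooth} and \ref{th-poly}. The main point is
that the $m-1$ contact equations become independent when the addresses are
chosen properly. In the conformal case this needs a uniqueness theorem for
Wolff--Denjoy series which goes back to Beurling \cite{beur}; see \cite{sib}
for the sharp form. We supply a short proof.

\begin{lemma}\label{lem-beur}
Let $(z_n)_{n\ge1}$ be a bounded sequence in $\C$, and let $|b_n|\le Cq^n$
with $0<q<1$. If $\sum b_nv(z_n)=0$ for every complex polynomial $v$, then
$\sum b_n\delta_{z_n}=0$.
\end{lemma}

\begin{proof}
The Cauchy transform $R(z)=\sum b_n/(z-z_n)$ vanishes for large $|z|$, and
it suffices to show that it vanishes a.e. Suppose that $E=\{R\ne0\}$ has
positive area. Fix $q_1\in(q,1)$. The function
$\sum q_1^{-n}|b_n|/|z-z_n|$ is locally integrable, so the partial sums
$R_N$ satisfy $|R(z)-R_N(z)|\le C(z)q_1^N$ for a.e.\ $z$.

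Let $Q_N=\prod_{n\le N}(z-z_n)$. The subharmonic functions
$\frac1N\log|Q_N|$ and $\frac1N\log|R_NQ_N|$ are locally uniformly bounded
above. The former are non-negative for large $|z|$, and the difference of
the two tends to $0$ a.e.\ on $E$. Hence, along a subsequence, both converge
a.e.\ to subharmonic functions not identically $-\infty$. So
$u=\lim\frac1N\log|R_N|$ is a difference of subharmonic functions, and
belongs to $W^{1,1}_{\rm loc}(\C)$. But $u=0$ a.e.\ on $E$, and
$u\le\log q_1$ a.e.\ off $E$. Then $\max\{u,\log q_1\}$ is a non-constant
Sobolev function on $\C$ with only two values, which is impossible.
\end{proof}

Let $F$ be any $m$-tuple of $C^1$ contractions of a closed disc into its
interior; the derivatives may be singular. Differentiating
$\pi_F(\alpha)=f_{\alpha_1}(\pi_F(\sigma\alpha))$, we find that the
derivative of $\pi_F(\alpha)$ with respect to $F$, in the direction
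$v=(v_1,\dots,v_m)$, equals
\begin{equation}\label{eq-der}
\sum_{n\ge0}DF[\alpha_1\dots\alpha_n]\big(\pi_F(\sigma^n\alpha)\big)\,
v_{\alpha_{n+1}}\big(\pi_F(\sigma^{n+1}\alpha)\big).
\end{equation}
The series converges geometrically. Its sum is jointly continuous in
$\alpha$ and in $F\in C^1$.

\begin{lemma}\label{lem-indep}
Let $F$ be as above and $h^\om(F)=0$. There is a scheme $\om'$ such that
$h^{\om'}(F)=0$ and the derivative of $h^{\om'}$ at $F$ maps the $m$-tuples
of polynomial maps of $\R^2$ onto $\C^{m-1}$. If the $f_i$ are holomorphic,
complex polynomials suffice. Each address of $\om'$ can be taken to be a
finite word followed by a shift of an address of $\om$.
\end{lemma}

\begin{proof}
Let $P$ be the set of points $\pi_F(\sigma^n\om_{ij})$, $n\ge1$. For each
$x\in P$ select one of these shifted addresses, $\alpha(x)$, which projects
to $x$. Let $\iota(x)$ be its first letter, and let
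$\tau x=\pi_F(\sigma\alpha(x))\in P$. Then $x=f_{\iota(x)}(\tau x)$. Define
a scheme $\widehat\om$ on the same tree by
$$
\widehat\om_{ij}=i\,\iota(x)\,\iota(\tau x)\,\iota(\tau^2x)\dots,\qquad
\mbox{where }x=\pi_F(\sigma\om_{ij}).
$$
Its addresses project to the same points as those of $\om$. Write
$x^n_{ij}=\pi_F(\sigma^n\widehat\om_{ij})$, and let $l^n_{ij}$ be the first
letter of $\sigma^n\widehat\om_{ij}$. Thus
\begin{equation}\label{eq-rule}
l^0_{ij}=i,\qquad l^n_{ij}=\iota(x^n_{ij})\quad(n\ge1).
\end{equation}

Take a real linear functional that annihilates the image of the derivative
of $h^{\widehat\om}$. It is given by covectors $c_{ij}=-c_{ji}$ on $\R^2$,
one for each ordered edge. Put $c^0_{ij}=c_{ij}$ and
$c^{n+1}_{ij}=c^n_{ij}\,Df_{l^n_{ij}}(x^{n+1}_{ij})$. These decay
exponentially, and (\ref{eq-der}) gives
$$
\sum_{(i,j)}\sum_{n\ge0}c^n_{ij}\,v_{l^n_{ij}}(x^{n+1}_{ij})=0
$$
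for all polynomial tuples $v$. It follows that for every letter $l$ and
every $y\in P$,
\begin{equation}\label{eq-nu}
\sum\big\{c^n_{ij}:\ n\ge0,\ l^n_{ij}=l,\ x^{n+1}_{ij}=y\big\}=0.
\end{equation}
For real polynomials this is the Weierstrass theorem. In the holomorphic
case, write each covector as $v\mapsto\operatorname{Re}(bv)$ and apply
Lemma~\ref{lem-beur}.

Multiply (\ref{eq-nu}) by $Df_l(y)$ and sum over $l$. This yields
\begin{equation}\label{eq-mu}
\sum\big\{c^n_{ij}:\ n\ge1,\ x^n_{ij}=y\big\}=0\qquad(y\in P).
\end{equation}
Next fix $l$ and sum (\ref{eq-nu}) over $y$. By (\ref{eq-rule}), the terms
with $n\ge1$ make up exactly the sums (\ref{eq-mu}) at the points of
$\iota^{-1}(l)$, so they cancel. What remains is $\sum_jc_{lj}=0$, for every
vertex $l$. Removing the leaves of the tree one at a time, we conclude that
all $c_{ij}$ vanish. So the derivative of $h^{\widehat\om}$ is onto.

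Finally, let $\om'_{ij}$ be the first $N$ letters of $\widehat\om_{ij}$
followed by $\alpha(x^N_{ij})$. The projections are unchanged, and for large
$N$ the derivative is still onto, by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-smooth}]
We are free to replace $F$ by arbitrarily close systems with connected
attractors, and we do so twice.

{\em Step 1: eventually constant addresses.} By Lemma~\ref{lem-indep} there
are a scheme $\om$ with $h^\om(F)=0$ and a finite-dimensional space $V$ of
polynomial tuples such that
\begin{equation}\label{eq-reg}
V\ni v\mapsto h^\om(F+v)\quad\mbox{has invertible derivative at }0.
\end{equation}
If $(F',\om')$ is close to $(F,\om)$, the implicit function theorem gives a
small $v\in V$ with $h^{\om'}(F'+v)=0$, and (\ref{eq-reg}) persists.
Polynomials are dense in $C^k(\Db)$. So we may assume that $F$ is polynomial
and that $\om_{ij}=u_{ij}111\dots$ with non-empty words $u_{ij}$. Let $p$ be
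the fixed point of $f=f_1$, and put
$$
L=Df(p),\qquad B_{ij}=DF[u_{ij}](p).
$$

{\em Step 2: generic derivatives.} The set $P$ of all points
$\pi_F(\sigma^n\om_{ij})$ is now finite. By adding small polynomials that
vanish on $P$, we can vary the matrices $Df_l(x)$, $x\in P$, independently,
while keeping $h^\om(F)=0$ and (\ref{eq-reg}). We first arrange that the
eigenvalues of $L$ are either non-real, or real with distinct moduli. In the
real case we arrange further that
\begin{equation}\label{eq-gen}
\det(B_{ij}e,B_{ji}e)\ne0\quad
\mbox{for each edge $ij$ and each eigenvector $e$ of $L$.}
\end{equation}

To see that this is possible, keep $L$ fixed. The determinant is a
polynomial in the remaining matrices $Y=Df_l(x)$, and we need only show that
it is not identically zero. Substitute for each $Y$ a generic matrix of rank
one, with image $\R y_Y$. A product of the form $L^nY\cdots$ sends $e$ to a
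non-zero multiple of $L^ny_Y$, and a power of $L$ sends it to a non-zero
multiple of $e$. The products $B_{ij}$ and $B_{ji}$ begin with different
factors, because $i\ne j$. So they give two different members of the list
$e$, $L^ny_Y$ $(n\ge0)$. As the eigenvalues have distinct moduli, any two
members are independent for generic $y_Y$.

{\em Step 3: the limit shapes.} Let $\theta$ be the spectral radius of $L$,
and use a norm in which $\|L\|=\theta$. Let $\Pi$ be the identity in the
non-real case, and the spectral projection onto the dominant eigenline in
the real case. We have
\begin{equation}\label{eq-prod}
f^n(z)-p=M_{n-1}\cdots M_0(z-p),\qquad
M_l=\int_0^1Df\big(p+t(f^l(z)-p)\big)\,dt,
\end{equation}
and $M_l=L+O(r^l)$. Hence $f^n-p=O(\theta^n)$, and similarly
$Df^n=O(\theta^n)$. Therefore $f^{n+1}-p=L(f^n-p)+O(\theta^{2n})$ in
$C^1(\Db)$. It follows that $(I-\Pi)(f^n-p)=o(\theta^n)$, and that
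$L^{-n}\Pi(f^n-p)$ converges in $C^1$ to a map $\phi$ with
$$
\phi\circ f=L\phi,\qquad \phi(p)=0,\qquad D\phi(p)=\Pi.
$$
Since $Df$ is invertible, $D\phi$ has the rank of $\Pi$ everywhere. Restrict
$n$ to a subsequence on which $\theta^{-n}L^n\Pi\to\Pi$. Then
$\theta^{-n}(f^n-p)\to\phi$ uniformly.

We claim that $B_{ij}\phi(A_F)$ and $B_{ji}\phi(A_F)$ have independent
chords. Note that $p$ is not isolated in the continuum $A_F$. In the
non-real case $\phi(A_F)$ therefore contains $0$, some $y\ne0$, and $Ly$,
which proves the claim. In the real case, by (\ref{eq-gen}), it is enough to
show that $\phi(A_F)\ne\{0\}$. Otherwise $A_F$ lies on the $C^1$ curve
$\{\phi=0\}$, which is tangent at $p$ to the other eigenvector $e'$. The
maps $F[u_{ij}]$ and $F[u_{ji}]$ send $A_F$ into this curve, and they agree
at $p$. So $B_{ij}e'$ and $B_{ji}e'$ are tangent to the curve at the same
point, contrary to (\ref{eq-gen}).

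{\em Step 4: the traps.} Let $\xi_{ij}$ be a trap vector for
$(B_{ij}\phi,B_{ji}\phi)$. By (\ref{eq-reg}) there are $F_n\in F+V$ with
$F_n-F=O(\theta^n)$ and $h^\om_{ij}(F_n)=-\theta^n\xi_{ij}$ for all edges.
Replacing $F$ by $F_n$ changes $p$, the points $f^l(z)$ and the matrices
$M_l$ by $O(\theta^n)$. So it changes $f^n(z)-p$ by $O(n\theta^{2n})$, in
view of (\ref{eq-prod}). Consequently
$$
\theta^{-n}\big(F_n[u_{ij}1^n]-\pi_{F_n}(\om_{ij})\big)\to B_{ij}\phi
$$
uniformly, for every ordered edge. Thus all edges are trapped along $(F_n)$,
and Lemma~\ref{lem-trap} finishes the proof.
\end{proof}

\noindent{\bf Remark.} The analog of the theorem in $\R^3$ fails at the pair
$F=\{x/2\pm e\}$, $e\ne0$. Here exactly one scheme $\om$ has $h^\om(F)=0$.
The real case of Lemma~\ref{lem-indep} holds in any dimension, and gives
(\ref{eq-reg}) with $\dim V=3$. For $F'$ near $F$ in $C^1$, each $\om'$ near
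$\om$ determines one small $v\in V$ with $h^{\om'}(F'+v)=0$. The first $n$
letters of its two addresses fix $v$ up to $O(0.6^n)$. Since
$4\cdot0.6^3<1$, the attractor of $F'+v$ is disconnected for almost every
small $v$.

\begin{proof}[Proof of Theorem~\ref{th-poly}]
For a conformal $F$ and $d\ge1$, let $X_d(F)$ be the holomorphic family of
all conformal systems that differ from $F$ by complex polynomials of degree
at most $d$. We prove two claims.

\smallskip
(a) {\em If $h^\om(F)=0$, then $F$ is a limit of zeros of $h^\om$ in
$X_d(F)$ which have a non-real multiplier.}

(b) {\em There is $d_0(m,r)$ such that for $d\ge d_0$, and for all $F$ and
$\om$, the zero set of $h^\om$ in $X_d(F)$ has codimension $m-1$ at each of
its points.}
\smallskip

\noindent The systems in (a) are not flat. So (a), (b) and
Proposition~\ref{prop-codim} give both assertions of the theorem.

To prove (a), note that adding $s(z-p_i)$ to $f_i$ adds $s$ to the $i$-th
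multiplier and leaves the others unchanged. So the map $X_d(F)\to\C^m$ given
by the multipliers is a submersion, and its fibers have codimension $m$. A
local irreducible component of $\{h^\om=0\}$ at $F$ has codimension at most
$m-1$. Some multiplier is therefore non-constant on it, and takes non-real
values arbitrarily near $F$.

To prove (b), fix $\rho\in(r,1)$. Let $\mathcal H$ be the closure of the
$m$-tuples of complex polynomials in $C^1(\overline{B_\rho})^m$, a separable
Banach space. Let $\mathcal O\subset\mathcal H$ be the open set where
$|f_i|<\rho$ and $|f_i'|<\rho$. By Montel's theorem, the restrictions of all
conformal systems lie in a compact set $\mathcal K\subset\mathcal O$. The
maps $h^\om$ are holomorphic on $\mathcal O$, and jointly continuous on
$\mathcal O\times\Omega$.

Fix $(F,\om)\in\mathcal K\times\Omega$. Only countably many schemes $\om'$
have the form described in Lemma~\ref{lem-indep}. That lemma thus covers the
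zero set of $h^\om$ in $\mathcal O$ by countably many submanifolds of
complex codimension $m-1$, namely the sets of regular zeros of the maps
$h^{\om'}$. Consider
$$
(v,s)\mapsto F+s\cdot v=F+s_1v^1+\dots+s_{m-1}v^{m-1},
$$
where $v$ lies in a small ball about $0$ in $\mathcal H^{m-1}$, and
$s\in\C^{m-1}$, $0<|s|<1$. This map is a submersion into $\mathcal O$. By
parametric transversality, which follows from the Sard--Smale theorem
\cite{smale}, there is a $v$ for which $s\mapsto F+s\cdot v$ is transverse
to all these submanifolds. The analytic set
$\{|s|<1:\ h^\om(F+s\cdot v)=0\}$ is then countable, so it misses
$\{|s|=\eps\}$ for some $\eps\in(0,1)$.

This last property survives when $v$ is replaced by a nearby polynomial
tuple, which we now fix, and $(F,\om)$ by any pair in a small neighborhood.
For all such pairs the zeros in $|s|<\eps$ form a compact analytic set,
hence a finite one. Cover $\mathcal K\times\Omega$ by finitely many of these
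neighborhoods, and let $d_0\ge1$ bound the degrees of the polynomials used.
For $d\ge d_0$, every zero of $h^\om$ in $X_d(F)$ is then an isolated zero
on some $(m-1)$-dimensional plane through it. This proves (b).
\end{proof}

\section{Results for similarities}

It remains to prove Theorem~\ref{th-sim}. Write $f_i(z)=a_i(z-p_i)+p_i$ and
$q=(p_i-p_m)_{i<m}$, so that $q\ne0$. Let $a_u$ be the ratio of $F[u]$. The
point $\pi_F(\alpha)$ is linear in $(p_1,\dots,p_m)$, and $h^\om$ is
invariant under a common translation of the $p_i$. Hence
$$
h^\om(F)=\Phi(a)\,q,
$$
where $\Phi$ is a square matrix of size $m-1$, holomorphic in $a\in\D^m$.
For $a=0$ we have $h^\om_{ij}=p_i-p_j$, so $\Phi(0)$ is invertible. We apply
the lemmas of Section 3 on a sufficiently large disc in place of $\D$.

\begin{proof}[Proof of Theorem~\ref{th-sim}(i)]
Let $h^\om(F)=0$. By claim (a) of Section 4 with $d=1$, we may assume that
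some $a_i$ is non-real. Then no nearby system with connected attractor is
flat. If $m=2$, then $h^\om\not\equiv0$, and Proposition~\ref{prop-codim}
applies.

Let $m=3$ and $W=\{a:\Phi(a)=0\}$. The zero set of $h^\om$ in the
six-dimensional parameter space lies over the hypersurface $\det\Phi=0$. Its
fibers have dimension two off $W$ and three over $W$. So it has codimension
two at $F$, and we are done, unless $a$ lies on a two-dimensional component
$W_0$ of $W$. Assume from now on that it does. We claim that
\begin{equation}\label{eq-ball}
S:=|a_1|^2+|a_2|^2+|a_3|^2>1.
\end{equation}

Relabel so that the edges are $12$ and $13$. Let $\{j,l\}=\{2,3\}$, and let
$b\in\D^3$ satisfy $|b_1|+|b_j|<1$. The maps
$$
b_1z-1+|b_1|,\qquad b_jz+1-|b_j|,\qquad b_lz
$$
send $\Db$ into itself, and the first two have disjoint images. Hence
$\Phi(b)\ne0$. Now $W_0$, being a hypersurface in a polydisc, is the zero
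set of a holomorphic function $g$ on $\D^3$. We have shown that $1/g$ is
holomorphic on the complete Reinhardt domain
$$
U=\{b\in\D^3:\ |b_1|+\min(|b_2|,|b_3|)<1\}.
$$
Its Taylor series then converges on the logarithmically convex hull of $U$
(see \cite{hor} for both facts), so $g$ has no zeros in this hull. If
$|a_1|+|a_2a_3|<1$, then for $t<1$ close to $1$ the points
$(|a_1|,t,|a_2a_3|/t)$ and $(|a_1|,|a_2a_3|/t,t)$ are in $U$, which puts $a$
in the hull. Therefore $|a_2a_3|\ge1-|a_1|$, and
$S\ge|a_1|^2+2(1-|a_1|)>1$. This proves (\ref{eq-ball}).

Moving $a$ slightly along $W_0$ preserves connectedness and (\ref{eq-ball}).
Near a regular point of $W_0$, two of the ratios, say $a_k$ and $a_l$, are
local coordinates. By Kronecker's theorem we may thus assume that the
positive powers of $a_l$ are dense in the torus $\C^*/a_k^{\Z}$. For each
$\eta>0$, finitely many of them are $\eta$-dense, and this persists for
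nearby $a$. Multiplying by large positive powers of $a_k$, we obtain:
\begin{equation}\label{eq-dense}
\mbox{if $a^{(n)}\to a$ and $0\ne\zeta_n\to0$, then
$a^{(n)}_{w_n}/\zeta_n\to1$ for suitable words $w_n$.}
\end{equation}

Next we find nearly coincident pieces. Sort the words of length $n$ into at
most $(n+1)^3$ classes, according to the number of occurrences of each
letter. Since $\sum_{|u|=n}|a_u|^2=S^n$, some class with $N$ words has
$N|a_u|^2\ge S^n/(n+1)^3\to\infty$. Two of its $N$ points $F[u](0)$ are
within $O(N^{-1/2})=o(|a_u|)$ of each other. Deleting the common prefix, we
get words $u_n,v_n$ with the same letter counts and different first letters,
such that
$$
\tau_n(F):=\frac{F[u_n](0)-F[v_n](0)}{a_{u_n}}\to0.
$$
We may assume that their lengths tend to infinity. This is automatic unless
some $\tau_n(F)$ is zero, and in that case we append longer and longer
common suffixes to that pair.

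Along a subsequence, $u_n$ and $v_n$ converge to two addresses with the same
projection and with first letters $i\ne j$, say $i<j$. Form a new scheme
from this edge $ij$ and an edge $e\ne ij$ of the old scheme, with its old
addresses. The function $h_e$ is not identically zero on some complex line
through $F$. As in the proof of Proposition~\ref{prop-codim},
Lemma~\ref{lem-zoom} gives similarity systems $F_n\to F$ along which the
edge $e$ of the new scheme is trapped.

Replace $(F_n)$ by a subsequence converging so fast that $\tau_n(F_n)\to0$.
The numerator of $\tau_n$ is a polynomial in the parameters which equals
$p_i-p_j$ at $a=0$. So, after perturbing each $F_n$ so little that $e$ stays
trapped, we have $\tau_n(F_n)\ne0$. Let $a^{(n)}$ be the ratio vector of
$F_n$. Since $A_F$ does not lie on a line, there is a trap vector $\xi$ for
$({\rm id},{\rm id})$. By (\ref{eq-dense}) there are words $w_n$ with
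$\tau_n(F_n)/a^{(n)}_{w_n}\to-\xi$, and then
$$
\frac{F_n[u_nw_n](z)-F_n[v_nw_n](z')}{a^{(n)}_{u_nw_n}}
=z-z'+\frac{\tau_n(F_n)}{a^{(n)}_{w_n}}\to z-z'-\xi.
$$
So the edge $ij$ is trapped as well, and Lemma~\ref{lem-trap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sim}(ii)]
Let $\lam_0\in\Mk^{(m)}\setminus\R$, and write
$\Phi(\lam)=\Phi(\lam,\dots,\lam)$. For some scheme $\om$ the matrix
$\Phi(\lam_0)$ is singular, so $\Phi^{-1}$ has a pole at $\lam_0$, of order
$N\ge1$. The columns of $\Phi^{-1}$ are indexed by the edges. Choose an edge
$e$ whose column in $(\lam-\lam_0)^N\Phi(\lam)^{-1}$ has a non-zero limit
$q$ at $\lam_0$. Then $\Phi(\lam_0)q=0$. The system $F$ given by $\lam_0$,
$q$ and $p_m=0$ thus satisfies $h^\om(F)=0$, and it is not flat.

Apply Lemma~\ref{lem-zoom} with the scales $2^{-n}$ for $e$ and $4^{-n}$ for
the other edges. Along a subsequence, (\ref{eq-zoom}) prescribes a value
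$\zeta_n\in\C^{m-1}$ for $h^\om(F_n)$, whose $e$-coordinate is $-2^{-n}\xi$
with $\xi\ne0$. Define $F_n$ by $p_m=0$ and
$$
(\lam_n-\lam_0)^N=-2^{-n}\xi,\qquad
q_n=\Phi(\lam_n)^{-1}\zeta_n=q+O(2^{-n/N}).
$$
Then (\ref{eq-zoom}) holds for every edge. By Lemma~\ref{lem-trap}, $F_n$ is
robustly connected for large $n$, and so $\lam_n\in\Int\Mk^{(m)}$.
\end{proof}

\noindent{\bf Remarks.} 1. Producing and magnifying nearly coincident
pieces, as in the proof of (i), is a standard device in the study of
separation conditions; see \cite{BG,zer}.

2. For any $m$, the dimension count in the proof of (i) gives codimension
$m-1$ wherever $\ker\Phi(a)$ is one-dimensional. A counterexample to (i)
with $m\ge4$ would therefore need $\dim\ker\Phi(a)\ge2$ for every scheme
with $h^\om(F)=0$.

\end{document}
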